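\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ave}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\BMO}{BMO}

\begin{document}

\title[Dyadic representation without random systems]{Dyadic representation of non-homogeneous Calder\'on--Zygmund operators without random dyadic systems}
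\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the expectation in the dyadic representation theorem can be replaced by a sum over $d+1$ fixed dyadic systems of $\R^d$, and that $d$ systems never suffice. The representation is linear, holds for upper doubling measures and Dini kernels, and converges absolutely in operator norm. For doubling measures, the model operators satisfy weak $(1,1)$ and linear $A_2$ bounds that do not depend on their complexity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dyadic representation theorems reduce the study of a singular integral to that of dyadic model operators. Since the work of Petermichl \cite{Pet} on the Hilbert transform and of Hyt\"onen \cite{H12} on general Calder\'on--Zygmund operators, they have expressed the operator as an average over a random dyadic system. Volberg \cite{Vol} gave a version for the non-doubling setting of Nazarov--Treil--Volberg \cite{NTV}. For measures with $\mu(B(x,r))\le Cr^n$ and kernels with a modulus of continuity $\omega$, Grau de la Herr\'an and Hyt\"onen \cite[Theorem 1.1]{GH} proved that, on suitable test functions,
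\begin{equation}\label{eq:GH}
 T=\mathbb{E}\Big(\sum_{k\ne0}\omega(2^{-|k|})(R_k+Q_k)+\Pi_{T1}+\Pi_{T^*1}^*\Big),
\end{equation}
with the $L^2(\mu)$ bounds $\|R_k\|\le C$ and $\|Q_k\|\le C\sqrt{|k|}$. In terms of the condition
\begin{equation}\label{eq:Dini}
 \int_0^1\omega(s)\Big(1+\log\frac1s\Big)^\alpha\frac{ds}{s}<\infty,
\end{equation}
this gives the $T(1)$ theorem for $\alpha=\frac12$ and the $A_2$ theorem for $\alpha=2$; see \cite{AMV} for further developments. Very recently, Li \cite{Li} reached $\alpha=0$ in the $T(1)$ theorem for Lebesgue measure by Fourier analytic methods.

The expectation in \eqref{eq:GH} is usually seen as inherent, and \cite{H24} lists it as one of two key elements of all dyadic representation theorems. Finitely many systems are known to suffice for inequalities, such as those for $\BMO$ norms \cite{Mei,Con} or sparse bounds \cite{Lac}. The deterministic \emph{identities} that we know of, however, give up dyadic localisation. Figiel's operators \cite{Fig} move Haar functions across the boundaries of large dyadic cubes, and Di Plinio--Wick--Williams \cite{DWW} use continuous wavelets. For non-doubling measures, Tolsa \cite{Tol} and Villarroya \cite{Vil} have proved $T(1)$ theorems without random systems.

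In this paper we remove the expectation from \eqref{eq:GH}, together with the factor $\sqrt{|k|}$, and we determine exactly which finite families of dyadic systems can be used.

We work with upper doubling measures, as in \cite{HM}. Let $|\cdot|$ be the maximum norm on $\R^d$, so that the closed ball $B(x,r)$ is a cube. Let $\mu\neq0$ be a Borel measure and $\lambda(x,r)>0$ a function, non-decreasing in $r$, such that
\[
 \mu(B(x,r))\le\lambda(x,r),\qquad \lambda(y,2r)\le C\lambda(x,r)\quad\text{if }|x-y|\le r.
\]
The setting of \cite{GH} is the case $\lambda(x,r)=Cr^n$. The kernel satisfies
\begin{gather*}
 |\KK(x,y)|\le\frac{C}{\lambda(x,|x-y|)},\\
 |\KK(x,y)-\KK(x',y)|+|\KK(y,x)-\KK(y,x')|\le\frac{C}{\lambda(x,|x-y|)}\,\omega\Big(\frac{|x-x'|}{|x-y|}\Big)
\end{gather*}
for $|x-x'|\le\frac12|x-y|$. Here $\omega$ is increasing and subadditive, $\omega(0)=0$, $\omega(1)=1$, and \eqref{eq:Dini} holds with $\alpha=0$.

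Fix one dyadic system $\D^0$, and let $\mathcal S$ be the span of the indicators of its cubes. We assume that $T,T^*:\mathcal S\to L^2(\mu)$ are linear and adjoint to each other for the pairing $\pair fg=\int fg\,d\mu$. Off the support of the function, they are given by the kernels $\KK(x,y)$ and $\KK(y,x)$. The testing condition is
\begin{equation}\label{eq:test}
 \|T1_I\|_2+\|T^*1_I\|_2\le C\mu(I)^{1/2},\qquad I\in\D^0.
\end{equation}

Dyadic systems $\D^1,\dots,\D^N$ are called \emph{adjacent} if every cube $Q$ lies in some $K\in\bigcup_t\D^t$ with $\ell(K)\le C\ell(Q)$. By a theorem of Conde \cite[Theorem A]{Con}, such families exist for $N=d+1$ but not for $N\le d$.

\begin{theorem}\label{thm:main}
Let $\D^1,\dots,\D^N$ be any adjacent dyadic systems, and let $\mu$ and $T$ be as above. Then
\begin{equation}\label{eq:main}
 T=\sum_{t=1}^N\Big(\sum_{k=1}^\infty\omega(2^{-k})S^t_k+\Pi^t_{b_t}+(\Pi^t_{b_t'})^*\Big)+\tau E_{-\infty},
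\end{equation}
where all terms depend linearly on $T$, and
\begin{enumerate}
\item $S_k^t$ is a dyadic operator of complexity $8k$ in $\D^t$, with
\[\|S_k^t\|_{L^2(\mu)\to L^2(\mu)}\le C;\]
\item $\Pi^t_{b_t}$ and $\Pi^t_{b_t'}$ are dyadic paraproducts in $\D^t$ of norm at most $C$;
\item $|\tau|\le C$, and $E_{-\infty}f$ is the mean of $f$ if $\mu(\R^d)<\infty$, and zero otherwise.
\end{enumerate}
If $\mu$ is doubling, we can also arrange that $kS_k^t$ is a sum of $O(k^2)$ dyadic shifts of complexity $O(k)$, and that
\begin{equation}\label{eq:uniform}
 \|S_k^t\|_{L^1(\mu)\to L^{1,\infty}(\mu)}\le C,\qquad
 \|S_k^t\|_{L^2(w\,d\mu)\to L^2(w\,d\mu)}\le C[w]_{A_2(\D^t)},
\end{equation}
where $[w]_{A_2(\D)}:=\sup_{K\in\D}\ave w_K\ave{w^{-1}}_K$.
\end{theorem}

The same $d+1$ systems thus serve for all measures and all operators. The last term of \eqref{eq:main} vanishes on the mean zero test functions used in \cite{GH}. The series can also be arranged in the form \eqref{eq:GH}, with $\sum_t$ in place of $\mathbb E$; see Remark~\ref{rem:GH}.

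The hypothesis on the systems is necessary.

\begin{theorem}\label{thm:sharp}
Let $\mu$ be Lebesgue measure and $T$ the first Riesz transform. Suppose that $\D^1,\dots,\D^N$ are not adjacent, which is always the case if $N\le d$. Then $\|T-X\|_{L^2\to L^2}\ge c_d>0$ for every finite sum $X$ of dyadic operators of finite complexity, paraproducts and adjoint paraproducts in these systems.
\end{theorem}

The two applications of \eqref{eq:GH} now hold with $\alpha=0$.

\begin{corollary}\label{cor}
Every operator $T$ as above is bounded on $L^2(\mu)$. If $\mu$ is doubling, then its norm on $L^2(w\,d\mu)$ is at most $C\max_t[w]_{A_2(\D^t)}$.
\end{corollary}

\begin{proof}[Proof assuming Theorem~\ref{thm:main}]
Take norms in \eqref{eq:main} and use $\sum_k\omega(2^{-k})<\infty$. The weighted bound for paraproducts is contained in Proposition~\ref{prop:sparse}.
\end{proof}

For Lebesgue measure, the Dini $T(1)$ and $A_2$ theorems are due to Li \cite{Li} and Lacey \cite{Lac}. It was asked in \cite{GH} whether linear representations can recover what non-linear methods like Lacey's give. For the $A_2$ theorem, they can.

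The obvious approach to Theorem~\ref{thm:main} is to cut the kernel into $N$ parts, one for each system, but this destroys the cancellation in $T1$. We instead cut $T$ into local pieces that each have their own cancellation, using a smooth substitute for martingale differences that exists for every measure. In handling the Dini condition we use three ideas that appear, for Lebesgue measure, in \cite{Li}: subtracting a paraproduct from each annular piece of $T$; summing over lacunary ranges of complexity (cf.\ also \cite{HRT}); and, in Section~\ref{sec:shifts}, reducing to a smooth kernel modulo a bounded operator.

One feature of \cite{GH} is not recovered. When $\mu$ is not doubling, we bound the blocks of our dyadic operators in operator norm only, and we do not claim the pointwise kernel bounds of \cite[Theorem 3.1]{GH}.

\subsection{Plan of the paper}
Section~\ref{sec:prel} fixes notation, and Section~\ref{sec:details} reduces Theorem~\ref{thm:main} to a decomposition of $T$ into blocks. We derive this decomposition in Section~\ref{sec:id} and estimate its terms in Section~\ref{sec:est}. Sections~\ref{sec:shifts} and~\ref{sec:weak} treat doubling measures, and Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}.

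\section{Preliminaries}\label{sec:prel}

Constants $C$ may depend on $d$, the constants in the hypotheses, the Dini integral, the adjacent family, and the doubling constant when there is one. We write $\|\cdot\|$ for the operator norm on $L^2(\mu)$, and $(u\otimes v)f:=u\pair vf$. Put
\[
 \omega_k:=\omega(2^{-k}),\qquad \Omega_k:=\sum_{l=0}^k2^{l-k}\omega_l.
\]
Subadditivity gives $\omega_{k+1}\ge\omega_k/2$, hence $\omega_k\ge2^{-k}$ and
\begin{equation}\label{eq:Omega}
 \Omega_k\ge\max\{\omega_k,(k+1)2^{-k}\},\quad \Omega_{k+1}\ge\tfrac12\Omega_k,\quad \Omega_m\le3\omega_k\ \text{ for }m\ge2k.
\end{equation}

\subsection{Dyadic operators}
A dyadic system is a family $\D=\bigcup_{j\in\Z}\D_j$, where $\D_j$ is a translate of $\{2^{-j}([0,1)^d+m):m\in\Z^d\}$ and $\D_{j+1}$ refines $\D_j$. Let $I^{(k)}$ be the $k$th ancestor of $I$ and $\ave f_I$ the $\mu$-average over $I$ (zero if $\mu(I)=0$). Set $E_If:=1_I\ave f_I$, $E_j:=\sum_{I\in\D_j}E_I$, and
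\[
 E_K^{(k)}:=\sum_{I:I^{(k)}=K}E_I,\qquad D_K^{(k)}:=E_K^{(k+1)}-E_K^{(k)},\qquad P_K^{(k)}:=E_K^{(k)}-E_K,
\]
with $D_K:=D_K^{(0)}$.

\begin{definition}
A \emph{dyadic operator of complexity $k$} is a sum $\sum_{K\in\D}A_K$ with $A_K=P_K^{(k)}A_KP_K^{(k)}$ and $\sup_K\|A_K\|<\infty$. It is a \emph{dyadic shift of type $(p,q)$} if $A_K=D_K^{(p)}A_KD_K^{(q)}$ and the kernel of $A_K$ is bounded by $C/\mu(K)$.
\end{definition}

Since $\sum_K\|P_K^{(k)}f\|_2^2\le k\|f\|_2^2$, a dyadic operator of complexity $k$ satisfies
\begin{equation}\label{eq:complexity}
 \sum_K|\pair{A_Kf}g|\le k\sup_K\|A_K\|\,\|f\|_2\|g\|_2.
\end{equation}
A \emph{paraproduct} is an operator $\Pi_bf=\sum_KD_Kb\,\ave f_K$, where $b=\sum_KD_Kb$ is a formal series with
\[
 \|b\|_{\BMO}^2:=\sup_{R\in\D}\frac1{\mu(R)}\sum_{K\subseteq R}\|D_Kb\|_2^2<\infty.
\]
The dyadic Carleson embedding theorem, valid for any measure, gives $\|\Pi_b\|\le2\|b\|_{\BMO}$. For a bounded function, $\|b\|_{\BMO}\le\|b\|_\infty$. If $b_n$ is bounded in $\BMO$ and $D_Kb_n\to D_Kb$ for each $K$, then $\Pi_{b_n}\to\Pi_b$ weakly, as one sees by pairing with functions $g$ that have only finitely many non-zero $D_Kg$.

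\subsection{Bump functions}
All functions are considered on $\supp\mu$, and $\Lip_c$ denotes the Lipschitz functions of compact support. We use two norms at scale $2^{-j}$:
\[
 \|u\|_{\Lip_j}:=\|u\|_\infty+2^{-j}\Lip(u),\qquad
 [u]_j:=\|u\|_2+\sup_{\D}\sup_{k\ge0}2^k\|u-E_{j+k}u\|_2,
\]
where $\D$ runs over all dyadic systems. Both change by a bounded factor when $j$ changes by one. For a closed cube $B$ with $\mu(B)>0$, let
\[
 \rho_B:=\int_1^2\frac{1_{sB}}{\mu(sB)}\,ds .
\]
This function is non-negative, supported in $2B$, and has integral one.

\begin{lemma}\label{lem:bump}
If $u$ is supported in a cube $B$, then $[u]_j\le C\|u\|_{\Lip_j}\mu(B)^{1/2}$. If $\ell(B)\approx2^{-j}$, then $\|\rho_B\|_{\Lip_j}\le C\mu(B)^{-1}$ and $[\rho_B]_j\le C\mu(B)^{-1/2}$.
\end{lemma}

\begin{proof}
We have
\[
 \|u-E_iu\|_2^2=\sum_{I\in\D_i}\frac1{2\mu(I)}\iint_{I\times I}|u(x)-u(y)|^2\,d\mu(x)\,d\mu(y).
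\]
So $|u(x)-u(y)|\le2^j|x-y|(h(x)+h(y))$ implies $[u]_j\le\|u\|_2+2\|h\|_2$. The first claim follows with $h=\|u\|_{\Lip_j}1_B$.

For $B=B(z,r)$, let $h(x):=1/\mu(B(z,\max\{r,|x-z|\}))$. Then $\rho_B\le h\le1/\mu(B)$ and $|\rho_B(x)-\rho_B(y)|\le r^{-1}|x-y|(h(x)+h(y))$. The set $\{h>s\}$ is an increasing union of cubes of measure less than $1/s$, so that $\|h\|_2^2\le\int_0^{1/\mu(B)}2\,ds=2/\mu(B)$.
\end{proof}

\subsection{Near and far parts of the operator}\label{ss:near}
Let $\varphi(s):=\min\{1,(2-s)_+\}$, and let $F_j$ be the operator with kernel $\KK(x,y)(1-\varphi(2^j|x-y|))$. Put
\[
 U_j:=T-F_j,\qquad T_j:=F_{j+1}-F_j=U_j-U_{j+1}.
\]
The kernel of $T_j$ is supported in $2^{-j-1}\le|x-y|\le2^{1-j}$ and bounded by $C/\lambda(x,2^{-j})$. It changes by at most $C\omega_k/\lambda(x,2^{-j})$ when $x$ and $y$ move by $O(2^{-j-k})$, $k\geq 0$. In particular, $\beta=T_j1$ satisfies
\begin{equation}\label{eq:beta}
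 \|\beta\|_\infty\le C,\qquad|\beta(x)-\beta(y)|\le C\omega(2^j|x-y|).
\end{equation}
Everything in this subsection applies equally to the adjoints.

The function $U_jh$ vanishes at distance greater than $2^{1-j}$ from $\supp h$, so $U_j1$ is defined by a locally finite sum. For $I\in\D^0_i$ with $i\ge j$, condition \eqref{eq:test} and the size of the kernel give $\|1_{3I}U_j1_I\|_2\le C\mu(I)^{1/2}$. For $h=\sum_{I\in\D_i^0}h_I1_I$, the kernel representation gives
\begin{equation}\label{eq:near}
 |U_jh(x)|\le\sum_I|h_I|\,|(1_{3I}U_j1_I)(x)|+C\int_{2^{-i}<|x-y|\le2^{1-j}}\frac{|h(y)|\,d\mu(y)}{\lambda(x,|x-y|)}.
\end{equation}
By bounded overlap and Schur's test, $\|U_jh\|_2\le C(1+i-j)\|h\|_2$. Expanding $u\in\Lip_c$ as $E_ju+\sum_{i\ge j}(E_{i+1}-E_i)u$ in $\D^0$, we find that $U_ju:=\lim_iU_jE_iu$ exists in $L^2(\mu)$ and
\begin{equation}\label{eq:Uj}
 \|U_ju\|_2\le C[u]_j .
\end{equation}
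So, without knowing that $T$ is bounded, we can define for $f,g\in\Lip_c$ and any $j$
\[
 \mathfrak t(f,g):=\lim_{i\to\infty}\pair{TE_if}{E_ig}=\pair{U_jf}g+\pair{F_jf}g.
\]

\section{The finite representation: detailed statement}\label{sec:details}

\begin{definition}
An operator $A=1_KA1_K$ is \emph{adapted} to $K\in\D$ if $\|A\|\le C$ and
\[
 \|A-E_K^{(k)}A\|+\|A-AE_K^{(k)}\|\le C\Omega_k,\qquad k\ge0.
\]
It is a \emph{block} on $K$ if moreover $A1=A^*1=0$.
\end{definition}

\begin{lemma}\label{lem:localPi}
Let $\beta$ be supported in $K$, with $\int\beta\,d\mu=0$ and $\osc_I\beta\le C\Omega_k$ whenever $I^{(k)}=K$. Then $\Pi_\beta$ is adapted to $K$, $\Pi_\beta1=\beta$ and $\Pi_\beta^*1=0$.
\end{lemma}

\begin{proof}
Only subcubes of $K$ contribute to $\Pi_\beta$, and the two identities follow. With $\gamma=E_K^{(k)}\beta$, we have $\Pi_\gamma=E_K^{(k)}\Pi_\gamma=\Pi_\gamma E_K^{(k)}$ and $\|\Pi_\beta-\Pi_\gamma\|\le2\|\beta-\gamma\|_\infty\le C\Omega_k$. For $k=0$, this also bounds $\|\Pi_\beta\|$.
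\end{proof}

Suppose that $V$ has a kernel $v$ supported in $K\times K$, with
\begin{equation}\label{eq:regular}
 |v|\le\frac C{\mu(K)},\qquad \osc_{I\times J}v\le\frac{C\Omega_k}{\mu(K)}\quad\text{whenever }I^{(k)}=J^{(k)}=K.
\end{equation}
Let $c:=\ave{V1}_K$, $\beta:=V1-c1_K$ and $\beta':=V^*1-c1_K$. By the lemma,
\[
 V^\flat:=V-\Pi_\beta-\Pi_{\beta'}^*-cE_K
\]
is a block on $K$. We call blocks of this form \emph{regular}.

\begin{theorem}\label{thm:details}
Under the assumptions of Theorem~\ref{thm:main},
\[
 T=\sum_{t=1}^N\Big(\sum_{K\in\D^t}A_K^t+\Pi^t_{b_t}+(\Pi^t_{b_t'})^*\Big)+\tau E_{-\infty},
\]
where $A^t_K$ is a block on $K$ and $\|b_t\|_{\BMO}+\|b_t'\|_{\BMO}+|\tau|\le C$. If $\mu$ is doubling, the blocks can be taken regular. In both cases all terms are linear in $T$.
\end{theorem}

The first part of Theorem~\ref{thm:main} follows from this and the next result.

\begin{proposition}\label{prop:sum}
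Let $A_K$ be a block on $K$ for each $K\in\D$. Then $\sum_K|\pair{A_Kf}g|\le C\|f\|_2\|g\|_2$, and $\sum_KA_K=\sum_{k\ge1}\omega_kS_k$, where $S_k$ is a dyadic operator of complexity $8k$ with $\|S_k\|\le C$.
\end{proposition}

\begin{proof}
By cancellation, $A_K^{[n]}:=E_K^{(n)}A_KE_K^{(n)}=P_K^{(n)}A_KP_K^{(n)}$, and $\|A_K-A_K^{[n]}\|\le C\Omega_n$. Let $n_0:=0$ and $n_m:=2^{m+2}$ for $m\ge1$. Define
\begin{equation}\label{eq:Sk}
 S_k:=\sum_K\frac{A_K^{[n_{m+1}]}-A_K^{[n_m]}}{2^m\omega_k},\qquad 2^m\le k<2^{m+1}.
\end{equation}
Here $n_{m+1}\le8k$, and $\Omega_n\le C\omega_k$ for $n\ge n_m$ by \eqref{eq:Omega}. So each summand has norm at most $C/k$. The assertions follow from \eqref{eq:complexity}, telescoping and $\sum_k\omega_k\le C$.
\end{proof}

\begin{remark}\label{rem:GH}
Alternatively, for $k\ge1$ let
\[
 Q_k:=\frac1{\omega_k}\sum_K\sum_{q=2k-2}^{2k-1}P_K^{(q+1)}A_KD_K^{(q)},\qquad
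 Q_{-k}:=\frac1{\omega_k}\sum_K\sum_{p=2k-2}^{2k-1}D_K^{(p)}A_KP_K^{(p)}.
\]
Orthogonality gives $\|Q_k\|\le C\sqrt{|k|}$. Moreover $\sum_{0<|k|\le n}\omega_{|k|}Q_k=\sum_KA_K^{[2n]}$, which tends to $\sum_KA_K$ in norm by the same lacunary summation. For regular blocks and doubling $\mu$, Lemma~\ref{lem:shift} shows that $Q_k$ is a sum of $O(|k|)$ shifts. This is the form of \eqref{eq:GH}.
\end{remark}

\section{The finite representation: identities}\label{sec:id}

\subsection{A substitute for martingale differences}
Let $\A_j$ index the cubes $B_a=B(z_a,2^{-j})$ with $z_a\in2^{-j}\Z^d$ and $\mu(B_a)>0$. For $a\in\A_j$ we write $j(a)=j$ and
\[
 \eta_a(x):=\prod_{i=1}^d(1-2^j|x_i-z_{a,i}|)_+,\qquad\rho_a:=\rho_{3B_a},\qquad\hat\rho_a:=\rho_{6B_a}.
\]
Then $\sum_{a\in\A_j}\eta_a=1$ on $\supp\mu$. If $\int\rho\,d\mu=1$, the operator
\[
 \Gamma(u,\rho):=u\otimes\rho+\rho\otimes u-\Big(\int u\,d\mu\Big)\rho\otimes\rho
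\]
is symmetric, is linear in $u$, and maps $1$ to $u$. Define
\[
 G_j:=\sum_{a\in\A_j}\Gamma(\eta_a,\rho_a),\qquad
 \Delta_a:=\sum_{c\in\A_{j+1}}\Gamma(\eta_a\eta_c,\rho_c)-\Gamma(\eta_a,\rho_a)\quad(a\in\A_j).
\]
These operators are symmetric, and
\[
 G_j1=1,\qquad\Delta_a1=0,\qquad\Delta_a=1_{6B_a}\Delta_a1_{6B_a},\qquad\sum_{a\in\A_j}\Delta_a=G_{j+1}-G_j.
\]
By Lemma~\ref{lem:bump},
\begin{equation}\label{eq:DeltaLip}
 \|\Delta_ah\|_{\Lip_j}\le C\max_c\Big(\int|h|\rho_c\,d\mu+\frac1{\mu(3B_c)}\int_{B_c}|h|\,d\mu\Big),
\end{equation}
where $c$ runs over $a$ and those $c\in\A_{j+1}$ with $\eta_a\eta_c\ne0$. The same bound holds for $\Gamma(\eta_a,\rho_a)h$. Neither $\Delta_ah$ nor $\Gamma(\eta_a,\rho_a)h-\eta_ah$ changes if a constant is added to $h$. Hence
\begin{equation}\label{eq:osc}
 \|\Delta_ah\|_{\Lip_j}\le C\osc_{6B_a}h,\qquad\|G_jf-f\|_{\Lip_j}\le C2^{-j}\Lip(f),
\end{equation}
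and $G_jh\to h$ uniformly as $j\to\infty$ if $h$ is uniformly continuous.

We call an operator \emph{elementary at} $a\in\A_j$ if it is a sum of at most $C$ terms $u\otimes v$, where $u,v\in\Lip_c$ are supported in $20B_a$ and $[u]_j[v]_j\le C$. Lemma~\ref{lem:bump} shows that $\Gamma(\eta_a,\rho_a)$ and $\Delta_a$ are elementary. So is $\beta\otimes\hat\rho_a$, if $\beta$ is supported in $6B_a$ and $\|\beta\|_{\Lip_j}\le C$.

Let $T_a:=\eta_aT_j$. Its kernel is supported in $3B_a\times3B_a$, we have $\|T_a\|\le C$, and both $T_a1$ and $T_a^*1$ satisfy \eqref{eq:beta}. From $(u\otimes v)U(u'\otimes v')=\pair{Uu'}v\,u\otimes v'$, \eqref{eq:Uj} and the supports, we see that
\begin{equation}\label{eq:elem}
 \Gamma(\eta_a,\rho_a)U_jG_j,\qquad\Delta_aU_jG_{j+1},\qquad G_jU_j\Delta_a,\qquad G_{j+1}T_aG_{j+1}
\end{equation}
are elementary at $a$ as well.

\subsection{The expansion}
Put $\pi_l(\beta):=\sum_{c\in\A_l}\Delta_c\beta\otimes\hat\rho_c$. For $a\in\A_j$, define
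\begin{align*}
 \xi_a&:=\Delta_aU_j1+\sum_{i<j}\Delta_aT_i1,\qquad \xi_a':=\Delta_aU_j^*1+\sum_{i<j}\Delta_aT_i^*1,\\
 Z_a&:=\Delta_aU_jG_{j+1}-(\Delta_aU_j1)\otimes\hat\rho_a+G_jU_j\Delta_a-\hat\rho_a\otimes(\Delta_aU_j^*1),\\
 X_a&:=T_a-G_{j+1}T_aG_{j+1}-\sum_{l>j}\big(\pi_l(T_a1)+\pi_l(T_a^*1)^*\big).
\end{align*}
The function $\xi_a$ plays the role of $\Delta_aT1$. Its series converges in $\Lip_j$ by \eqref{eq:beta}, \eqref{eq:osc} and the Dini condition. For now, $X_a$ is understood as a bilinear form on $\Lip_c$.

\begin{proposition}\label{prop:id}
If $f,g\in\Lip_c$ and at least one of them has integral zero, then
\[
 \mathfrak t(f,g)=\sum_{j\in\Z}\sum_{a\in\A_j}\pair{(X_a+Z_a+\xi_a\otimes\hat\rho_a+\hat\rho_a\otimes\xi'_a)f}{g}.
\]
\end{proposition}

\begin{proof}
In this proof the constants may depend on $f$ and $g$. Let $Y_j:=F_j+G_jU_jG_j$. For $j\ge0$, \eqref{eq:Uj}, \eqref{eq:osc} and Lemma~\ref{lem:bump} give
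\[
 \pair{Y_jf}g-\mathfrak t(f,g)=\pair{U_j(G_jf-f)}{G_jg}+\pair{U_jf}{G_jg-g}=O(2^{-j}).
\]
Now let $j\to-\infty$, and say $\int f\,d\mu=0$. Choose a dyadic system in which $\supp f$ lies in a single cube, of generation $i$. Then $|\pair fv|=|\pair f{v-E_iv}|\le C2^j[v]_j$ for $j\le i$. So $\pair{Af}g=O(2^j)$ if $A$ is elementary at $a\in\A_j$, and only boundedly many $a\in\A_j$ can contribute. As $\pair{F_jf}g=0$ eventually, \eqref{eq:elem} gives $\pair{Y_jf}g\to0$. Thus
\[
 \mathfrak t(f,g)=\sum_j\pair{(Y_{j+1}-Y_j)f}g .
\]

Write $W_{i,l}:=\pi_l(T_i1)+\pi_l(T_i^*1)^*$. Since $U_{j+1}=U_j-T_j$,
\begin{align*}
 Y_{j+1}-Y_j&=T_j-G_{j+1}T_jG_{j+1}+\sum_{a\in\A_j}(\Delta_aU_jG_{j+1}+G_jU_j\Delta_a)\\
 &=\sum_{a\in\A_j}(X_a+Z_a+\xi_a\otimes\hat\rho_a+\hat\rho_a\otimes\xi_a')+\sum_{l>j}W_{j,l}-\sum_{i<j}W_{i,j}.
\end{align*}
For $i<l$ we have $|\pair{W_{i,l}f}g|\le C\omega_{l-i}2^{-|l|}$, and likewise with $T_a$, $a\in\A_i$, in place of $T_i$. The factor $\omega_{l-i}$ comes from \eqref{eq:osc}. The factor $2^{-|l|}$ comes from the previous paragraph if $l<0$. If $l\ge0$, it comes from pairing the mean zero functions $\Delta_c\beta$ with a Lipschitz function. So the double series of the $W_{i,l}$ converges absolutely, and the last two terms cancel when we sum over $j$.
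\end{proof}

\section{The finite representation: estimates}\label{sec:est}

By adjacency, we can choose for each $a$ an index $t(a)$ and a cube $K_a\in\D^{t(a)}$ with
\[
 100B_a\subset K_a,\qquad\ell(K_a)\le C2^{-j(a)}.
\]
Each cube is chosen at most $C$ times. An operator that is elementary at $a$ is adapted to $K_a$, even with $2^{-k}$ in place of $\Omega_k$.

\begin{lemma}\label{lem:square}
Let $u_a\in\Lip_c$ be supported in $6B_a$ with integral zero, and let $h\in L^2(\mu)$. Then
\[
 \Big\|\sum_au_a\Big\|_2^2\le C\sum_a[u_a]_{j(a)}^2,\qquad\sum_a[\Delta_ah]_{j(a)}^2\le C\|h\|_2^2.
\]
\end{lemma}

\begin{proof}
Let $\delta_a:=\sum_{k\ge0}2^{-k}\|D^{(k)}_{K_a}h\|_2$, so that $\sum_a\delta_a^2\le C\|h\|_2^2$. If $v$ is supported in $K_a$, then
\[
 |\pair{h-\ave h_{K_a}}v|\le\sum_k\|D_{K_a}^{(k)}h\|_2\|D^{(k)}_{K_a}v\|_2\le C\delta_a[v]_{j(a)}.
\]
With $v=u_a$, this gives the first bound by duality. Since $\Delta_a$ is elementary and annihilates constants, it also gives $[\Delta_ah]_{j(a)}\le C\delta_a$.
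\end{proof}

\subsection{Averages of the near part}
For a non-doubling measure, the average of $U_j1$ over a particular cube of side about $2^{-j}$ can be large. The integration over radii in $\rho_a$ removes this difficulty.

\begin{lemma}\label{lem:good}
For $a\in\A_j$, we have $\|\Delta_aU_j1\|_{\Lip_j}\le C$.
\end{lemma}

\begin{proof}
For $B=B(z,r)$ and $i\ge j$, \eqref{eq:near} with $h=1$ yields
\begin{equation}\label{eq:local}
 \|1_BU_j1\|_2\le C\mu(B(z,r+2^{1-i}))^{1/2}+C\mu(B)^{1/2}\sup_{x\in B}\sum_{l=j-1}^{i-1}\frac{\mu(B(x,2^{-l}))}{\lambda(x,2^{-l})}.
\end{equation}
Taking $i=j$, we get $\int_{B_a}|U_j1|\,d\mu\le C\mu(3B_a)$. The function $U_j1-U_{j+1}1=T_j1$ is bounded. So by \eqref{eq:DeltaLip} it remains to show, for all $j$ and $a\in\A_j$, that
\begin{equation}\label{eq:good}
 \int|U_j1|\rho_a\,d\mu\le C.
\end{equation}
After a dilation we may take $j=0$. With $z=z_a$, the left side is then $\frac13\int_3^6\ave{|U_01|}_{B(z,r)}\,dr$.

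By the doubling of $\lambda$, there is $n>0$ such that $\lambda(z,1)\le C2^{ln}\lambda(x,2^{-l})$ for $x\in B(z,6)$ and $l\ge-1$. Let
\[
 \Phi(r):=\Big(\frac{\mu(B(z,r))}{\lambda(z,1)}\Big)^{\frac1{n+1}},\qquad M(r):=1+\sup_{0<s\le2}\frac{\Phi(r+s)-\Phi(r)}s.
\]
On $[3,8]$ the function $\Phi$ is positive, increasing and at most $C$. The weak $(1,1)$ maximal inequality for the measure $d\Phi$ therefore gives $\int_3^6\log M(r)\,dr\le C$.

Fix $r\in[3,6]$ with $M=M(r)<\infty$. We use \eqref{eq:local} with the least $i\ge0$ such that $2^{1-i}M\le\Phi(r)$. Then $\Phi(r+2^{1-i})\le2\Phi(r)$, so the first term is at most $C\mu(B)^{1/2}$. For $0\le l<i$, minimality gives $\Phi(r)<2^{1-l}M$, and hence $\Phi(r+2^{-l})\le3M2^{-l}$. The $l$th summand in \eqref{eq:local} is thus at most $\min\{1,CM^{n+1}2^{-l}\}$, and the whole sum is at most $C(1+\log M)$. By Cauchy--Schwarz,
\[
 \ave{|U_01|}_{B(z,r)}\le C(1+\log M(r)).
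\]
Integration in $r$ proves \eqref{eq:good}.
\end{proof}

\subsection{The paraproducts}
For $W\in\D^0$, write $a\prec W$ if $z_a\in W$ and $2^{-j(a)}\le\ell(W)$. In this case $6B_a\subset13W$. We say that $(\beta_a)$ is a \emph{Carleson family} if each $\beta_a$ is supported in $6B_a$ with integral zero, and
\[
 \|\beta_a\|_{\Lip_{j(a)}}\le C,\qquad\sum_{a\prec W}[\beta_a]_{j(a)}^2\le C\mu(20W)\quad\text{for all }W\in\D^0.
\]

\begin{proposition}\label{prop:para}
For a Carleson family, $\beta_a\otimes\hat\rho_a-\Pi^{t(a)}_{\beta_a}$ is a block on $K_a$. The series $b_t:=\sum_{a:t(a)=t}\beta_a$ satisfies $\|b_t\|_{\BMO}\le C$ in $\D^t$, and
\[
 \sum_a\beta_a\otimes\hat\rho_a=\sum_a\big(\beta_a\otimes\hat\rho_a-\Pi^{t(a)}_{\beta_a}\big)+\sum_t\Pi^t_{b_t}
\]
with unconditional weak convergence. In particular, this operator has norm at most $C$.
\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{lem:localPi}, as $\beta_a\otimes\hat\rho_a$ is elementary. Fix $t$ and consider only those $a$ with $t(a)=t$. For $H\in\D^t$, we have $D_H\beta_a=0$ unless $H\subseteq K_a$, and then $\osc_H\beta_a\le C\ell(H)/\ell(K_a)$. So $D_Hb_t:=\sum_aD_H\beta_a$ converges absolutely, and for $R\in\D^t$,
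\[
 \Big(\sum_{H\subseteq R}\|D_Hb_t\|_2^2\Big)^{1/2}\le\mu(R)^{1/2}\sum_{K_a\supsetneq R}\osc_R\beta_a+\Big\|\sum_{K_a\subseteq R}\beta_a\Big\|_2 .
\]
The first term is at most $C\mu(R)^{1/2}$.

For the second, consider the maximal cubes $W\in\D^0$ with $50W\subset R$. On $20W$ we have $\dist(\cdot,R^c)\approx\ell(W)$, so the cubes $20W\subset R$ have bounded overlap. If $K_a\subseteq R$, then $100B_a\subset R$, and hence $a\prec W$ for one of these $W$. By Lemma~\ref{lem:square}, the square of the second term is at most $C\sum_W\mu(20W)\le C\mu(R)$.

These bounds hold for every subfamily. The convergence now follows from Proposition~\ref{prop:sum} and the weak continuity of paraproducts noted in Section~\ref{sec:prel}.
\end{proof}

\begin{lemma}\label{lem:Carleson}
The families $(\xi_a)$ and $(\xi_a')$ are Carleson. If $\beta$ satisfies \eqref{eq:beta}, then
\begin{equation}\label{eq:tail}
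 \Big\|\sum_{l>j+k}\pi_l(\beta)\Big\|\le C\omega_k,\qquad k\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:good} and \eqref{eq:osc} give $\|\xi_a\|_{\Lip_{j(a)}}\le C$. Let $W\in\D^0_m$ have centre $x_W$. For all $a\prec W$ we have $\xi_a=\Delta_ah$, where
\[
 h:=1_{13W}\Big(U_m1+\sum_{i<m}\big(T_i1-T_i1(x_W)\big)\Big).
\]
By \eqref{eq:local} with $i=j=m$, \eqref{eq:beta} and the Dini condition, $\|h\|_2^2\le C\mu(20W)$. Lemma~\ref{lem:square} shows that $(\xi_a)$ is Carleson. The same argument applies to $(\xi'_a)$.

For \eqref{eq:tail}, let $\beta_c:=\omega_k^{-1}\Delta_c\beta$ if $j(c)>j+k$, and $\beta_c:=0$ otherwise. If $\ell(W)\le2^{-j-k}$, then $\osc_{13W}\beta\le C\omega_k$, and Lemma~\ref{lem:square} gives the Carleson condition on $W$. A larger $W$ is divided into cubes of side $2^{-j-k}$, whose $20$-fold dilates lie in $20W$ and have bounded overlap. So Proposition~\ref{prop:para} applies.
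\end{proof}

\subsection{The operators $Z_a$ and $X_a$}

\begin{lemma}\label{lem:blocks}
Both $Z_a$ and $X_a$ are blocks on $K_a$.
\end{lemma}

\begin{proof}
Let $a\in\A_j$. By \eqref{eq:elem} and Lemma~\ref{lem:good}, $Z_a$ is elementary. The identities $G_j1=1$, $\Delta_a1=0$ and $\int\hat\rho_a\,d\mu=1$ give $Z_a1=Z_a^*1=0$.

The operator $X_a$ is localised in $20B_a$, and $\|X_a\|\le C$ by \eqref{eq:tail}. Let $\beta=T_a1$. Since $\pi_l(\beta)1=(G_{l+1}-G_l)\beta$ and $\pi_l(\cdot)^*1=0$, we have $X_a1=\beta-\lim_lG_l\beta=0$. Similarly, $X_a^*1=0$.

As $\ell(K_a)\approx2^{-j}$, it remains by \eqref{eq:Omega} to show that composing $X_a$ with $\mathrm{Id}-E_{j+k}$, on either side, gives norm $O(\Omega_k)$. For $T_a$ we get $O(\omega_k)$, from the regularity of its kernel and $\mu(K_a)\le C\lambda(z_a,2^{-j})$. For the elementary operator $G_{j+1}T_aG_{j+1}$ we get $O(2^{-k})$.

For $1\le l\le k$, \eqref{eq:osc} shows that $\pi_{j+l}(\beta)$ is $\omega_l$ times a sum of elementary operators, one at each $c\in\A_{j+l}$. By bounded overlap, it contributes $O(\omega_l2^{l-k})$. The terms with $l>k$ together contribute $O(\omega_k)$ by \eqref{eq:tail}. The terms with $T_a^*1$ are handled in the same way, and the total is $O(\Omega_k)$.
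\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:details} for general $\mu$]
Apply Proposition~\ref{prop:para} to $(\xi_a)$ and $(\xi'_a)$, and add up the boundedly many blocks assigned to each cube. By Lemma~\ref{lem:blocks} and Proposition~\ref{prop:sum}, the series in Proposition~\ref{prop:id} defines a bounded operator
\[
 \tilde T=\sum_t\Big(\sum_KA_K^t+\Pi^t_{b_t}+(\Pi_{b_t'}^t)^*\Big).
\]
The form $\mathfrak t(f,g)-\pair{\tilde Tf}g$ on $\Lip_c$ vanishes when $f$ or $g$ has integral zero, so it equals $c\int f\,d\mu\int g\,d\mu$ for a constant $c$. Take $f=g=\rho_B$ with a large cube $B=B(0,2^{-j})$. Then $\mathfrak t(f,g)=\pair{U_{j-2}f}g$, and \eqref{eq:Uj} and Lemma~\ref{lem:bump} give $|c|\le C/\mu(B)$. Letting $j\to-\infty$, we see that $\mathfrak t$ is the form of a bounded operator $\hat T=\tilde T+\tau E_{-\infty}$ with $|\tau|\le C$.

It remains to identify $\hat T$ with $T$. By the definition of $\mathfrak t$ and density, $\hat T$ has the kernel $\KK$ on functions with disjoint compact supports. So for $I\in\D^0$, the function $(T-\hat T)1_I$ is supported in $\bar I$, and its norm is at most $C\mu(I)^{1/2}$. The closed cubes of one generation have bounded overlap, so $T-\hat T$ is bounded on $\mathcal S$. Thus $T$ is bounded and $\mathfrak t$ is its form, which means that $T=\hat T$. Every step of the construction is linear in $T$.
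\end{proof}

\section{The shift structure for doubling measures}\label{sec:shifts}

In this section and the next, $0<\mu(2B)\le C\mu(B)$ for all cubes $B$. Then $\mu(K^{(1)})\ge(1+1/C)\mu(K)$ for dyadic cubes, and $\mu(\R^d)=\infty$. The hypotheses remain true with $\lambda(x,r)=\mu(B(x,r))$, which we now use. We first produce regular blocks for Lipschitz kernels, and then reduce the general case to this one.

\subsection{Lipschitz kernels}

\begin{lemma}\label{lem:lipcase}
If $\omega(s)=s$, then Theorem~\ref{thm:details} holds with regular blocks.
\end{lemma}

\begin{proof}
Here $\Omega_k=(k+1)2^{-k}$. Our elementary operators were built from the functions $\eta_a$, $\eta_a\eta_c$, $\rho_c$, $\hat\rho_a$ and $\Delta_ah$. By doubling, the upper bounds used for their norms $[\,\cdot\,]_j$ also hold for $\mu(B_a)^{1/2}\|\cdot\|_{\Lip_j}$. So the kernels of these operators are bounded by $C/\mu(K_a)$, with Lipschitz constant $C2^j/\mu(K_a)$. Hence $Z_a=Z_a^\flat$ is regular, and so are the blocks $(\xi_a\otimes\hat\rho_a)^\flat$ and $(\hat\rho_a\otimes\xi_a')^\flat$ from Proposition~\ref{prop:para}. The kernel of $T_a-G_{j+1}T_aG_{j+1}$ also satisfies \eqref{eq:regular}.

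It remains to redistribute the terms $\pi_j(T_e1)$ of $X_e$, where $e\in\A_i$ and $j>i$; the adjoint terms are treated in the same way. For $a\in\A_j$ and $l\le j$, choose $a_l\in\A_l$ with $z_a\in B_{a_l}$ and $a_j=a$. Then
\[
 \Delta_aT_e1\otimes\hat\rho_a=\Delta_aT_e1\otimes\hat\rho_{a_i}+\sum_{i\le l<j}\Delta_aT_e1\otimes(\hat\rho_{a_{l+1}}-\hat\rho_{a_l}).
\]
We keep the first term at the index $e$, and move the $l$th term of the sum to the index $a_l$. The moved terms and their adjoints annihilate constants, and so does what remains of $X_e$.

Fix $c\in\A_l$ and $i\le l<j$, and add up all terms now at $c$ that come from some $e\in\A_i$ and $a\in\A_j$. We have $\|\Delta_aT_e1\|_{\Lip_j}\le C2^{i-j}$, and these functions have boundedly overlapping supports. So the resulting kernel is supported in $20B_c\times20B_c$, is bounded by $C2^{i-j}/\mu(B_c)$, and has Lipschitz constant $C2^i/\mu(B_c)$. Since
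\[
 \sum_{i\le l}\sum_{j>l}2^i\min\{2^{-j},2^{-l-k}\}\le C(k+1)2^{-k},
\]
the total $V$ collected at $c$ satisfies \eqref{eq:regular} on $K_c$, and $V=V^\flat$.

The rearrangement is absolutely convergent when tested on $f,g\in\Lip_c$. Indeed, the terms with given $i,l,j$ contribute $O(2^{i-j}2^{-l})$ if $l\ge0$, because $\Delta_aT_e1$ has integral zero. They contribute $O(2^{i-j}/\mu(B(0,2^{-l})))$ if $l<0$.
\end{proof}

\subsection{Dini kernels}
Fix $t$ and write $\D=\D^t$. For $K\in\D$, let $T_K$ be the sum of the operators $T_a$ with $t(a)=t$ and $K_a=K$. Its kernel satisfies \eqref{eq:regular}. On the support of this kernel, both variables are at distance at least $c\ell(K)$ from $K^c$, for a fixed $c\in(0,\frac14]$. Put
\[
 \chi_K:=\min\Big\{1,\frac{\dist(\cdot,K^c)}{c\ell(K)}\Big\},\qquad\sigma_K:=\frac{\chi_K}{\int\chi_K\,d\mu},
\]
and let $\chi_j:=\sum_{K\in\D_j}\chi_K$ and $\beta_j:=\sum_{K\in\D_j}T_K1$. Then $\beta_j$ satisfies \eqref{eq:beta} and $(1-\chi_j)\beta_j=0$. By doubling, $\|\sigma_K\|_{\Lip_j}\le C/\mu(K)$ for $K\in\D_j$.

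\begin{lemma}\label{lem:cobound}
There are functions $u_j$ and $r_j$, linear in $T$, such that
\[
 \beta_j=u_j+r_j-r_{j-1},\qquad\|u_j\|_{\Lip_j}+\|r_j\|_\infty\le C,\qquad E_{j+1}r_j=0.
\]
Moreover, $u_j$ vanishes on the boundary of every $K\in\D_j$, and $\osc_Hr_j\to0$ as $j\to-\infty$ for every fixed cube $H$.
\end{lemma}

\begin{proof}
Let $\theta_j$ be a standard mollifier at scale $2^{-j}$ with respect to Lebesgue measure, and set
\begin{align*}
 \varepsilon_j&:=\sum_{i\le j}(\beta_i-\theta_j*\beta_i),\\
 \gamma_j&:=\beta_j-\varepsilon_j+\varepsilon_{j-1}=\theta_j*\beta_j+\sum_{i<j}(\theta_j-\theta_{j-1})*\beta_i.
\end{align*}
By \eqref{eq:beta} and the Dini condition, $\|\varepsilon_j\|_\infty+\|\gamma_j\|_{\Lip_j}\le C$, and $\osc_H\varepsilon_j\to0$ as $j\to-\infty$. Define
\[
 s_j:=\sum_{i\le j}\varepsilon_i\,\chi_i\prod_{i<l\le j}(1-\chi_l),\qquad\text{so that}\qquad s_j=(1-\chi_j)s_{j-1}+\chi_j\varepsilon_j.
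\]
The coefficients of the $\varepsilon_i$ are non-negative with sum at most one, so $\|s_j\|_\infty\le C$. The recursion also gives
\[
 \osc_Hs_j\le\sup_{i\le j}\osc_H\varepsilon_i+C\sum_{l\le j}\osc_H\chi_l,
\]
first by induction for sums started at a finite index, and then in the limit. So $\osc_Hs_j\to0$ as $j\to-\infty$.

Since $(1-\chi_j)\beta_j=0$, the bounded function $\zeta_j:=s_j-\varepsilon_j$ satisfies $\zeta_j=(1-\chi_j)(\zeta_{j-1}+\gamma_j)$. Hence
\[
 |\zeta_j(x)-\zeta_j(y)|\le|\zeta_{j-1}(x)-\zeta_{j-1}(y)|+C2^j|x-y|.
\]
Iterating towards $j=-\infty$, we get $\|\zeta_j\|_{\Lip_j}\le C$. Also
\[
 \beta_j-s_j+s_{j-1}=\gamma_j-\zeta_j+\zeta_{j-1}=\chi_j(\zeta_{j-1}+\gamma_j).
\]
Finally, let $\Psi_jh:=\sum_{K\in\D_j}\sigma_K\int_Kh\,d\mu$, so that $E_j\Psi_j=E_j$ and $\|\Psi_jh\|_{\Lip_j}\le C\|h\|_\infty$. The functions
\[
 r_j:=s_j-\Psi_{j+1}s_j,\qquad u_j:=\chi_j(\zeta_{j-1}+\gamma_j)+\Psi_{j+1}s_j-\Psi_js_{j-1}
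\]
have all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:details} for doubling $\mu$]
Let $u_j'$ and $r_j'$ be obtained in the same way from the functions $T_K^*1$. For $K\in\D_j$, we have $\int_Ku_j\,d\mu=\int T_K1\,d\mu=\int_Ku_j'\,d\mu=:m_K$. Put
\[
 L_K:=1_Ku_j\otimes\sigma_K+\sigma_K\otimes1_Ku_j'-m_K\,\sigma_K\otimes\sigma_K,\qquad V_K:=T_K-L_K.
\]
The kernel of $L_K$ is supported in $K\times K$ and bounded by $C/\mu(K)$. It is Lipschitz on all of $\R^{2d}$, with constant $C/(\ell(K)\mu(K))$. So $V_K^\flat$ is a regular block, and $R^t:=\sum_KV_K^\flat$ is bounded by Proposition~\ref{prop:sum}.

We have $V_K1=1_K(r_j-r_{j-1})$ and $V_K^*1=1_K(r_j'-r_{j-1}')$, both with integral zero. Therefore
\[
 \sum_{-J<j\le J}\sum_{K\in\D_j}(V_K-V_K^\flat)=\Pi_{r_J}-\Pi_{r_{-J}}+\Pi^*_{r'_J}-\Pi^*_{r'_{-J}}.
\]
As $J\to\infty$, the terms with index $-J$ tend weakly to zero. The terms with index $J$ involve only cubes of side less than $2^{-J}$, so they eventually vanish on any pair of functions with disjoint compact supports. Off the diagonal, the kernel of $R^t$ is thus the sum of the kernels of the $V_K$.

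The kernels of the $T_K$, summed over all $t$ and $K$, add up to $\KK$. Hence the kernel of the bounded operator $T':=T-\sum_tR^t$ is the sum of the kernels of all the $L_K$. Only cubes $K\ni y$ with $\ell(K)\ge|x-y|$ contribute at $(x,y)$, and their measures grow geometrically in each system. So $T'$ satisfies our hypotheses with $\omega(s)=s$. We apply Lemma~\ref{lem:lipcase} to $T'$. By \eqref{eq:Omega}, the resulting blocks are also regular for the original modulus, and adding the $R^t$ completes the proof.
\end{proof}

\subsection{Shifts}

\begin{lemma}\label{lem:shift}
If the blocks $A_K$ are regular, then $\sum_KD_K^{(p)}A_KD_K^{(q)}$ is $\Omega_{\max\{p,q\}}$ times a sum of at most two dyadic shifts of complexity $\max\{p,q\}+1$.
\end{lemma}

\begin{proof}
By duality we may assume that $p\ge q$. Let $A_K=V^\flat$, with $\beta$ as in Section~\ref{sec:details}. Then
\[
 D_K^{(p)}A_KD_K^{(q)}f=D_K^{(p)}VD_K^{(q)}f-1_{\{p>q\}}\sum_{J:J^{(q)}=K}(D_J^{(p-q)}\beta)\,D_Jf.
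\]
By \eqref{eq:regular}, the first term has kernel at most $C\Omega_p/\mu(K)$. By doubling, the $J$th summand has kernel at most $C\Omega_p/\mu(J)$. Summing over $K$, we obtain $\Omega_p$ times shifts of types $(p,q)$ and $(p-q,0)$.
\end{proof}

The numerator in \eqref{eq:Sk} is the sum of $D_K^{(p)}A_KD_K^{(q)}$ over $n_m\le\max\{p,q\}<n_{m+1}$. So $kS_k$ is a sum of $O(k^2)$ shifts, as claimed in Theorem~\ref{thm:main}.

\section{The weak-type and weighted bounds}\label{sec:weak}

We complete the proof of Theorem~\ref{thm:main} by showing \eqref{eq:uniform}. Let $M$ be the dyadic maximal operator of $\D$.

\begin{lemma}
Let $S$ be the operator $S_k$ of \eqref{eq:Sk}, formed from regular blocks, or a paraproduct, or the adjoint of one of these. If $f\in L^2(\mu)$ vanishes on $Q\in\D$, then
\begin{equation}\label{eq:oscS}
 \osc_QSf\le C\inf_QMf.
\end{equation}
\end{lemma}

\begin{proof}
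Both $\Pi_bf$ and $\Pi_b^*f$ are constant on $Q$. Up to such terms, the numerator in \eqref{eq:Sk} for $A_K=V^\flat$ equals
\[
 E_K^{(n_{m+1})}VE_K^{(n_{m+1})}-E_K^{(n_m)}VE_K^{(n_m)}.
\]
By \eqref{eq:regular}, its kernel is at most $C\omega_k/\mu(K)$. It maps $f$ to a function that is constant on $Q$, unless $Q\subsetneq K\subseteq Q^{(8k)}$. Hence $\osc_QS_kf\le Ck^{-1}\sum_{i=1}^{8k}\ave{|f|}_{Q^{(i)}}$. Adjoints of regular blocks are regular, which covers $S_k^*$.
\end{proof}

The remaining step is standard. We follow the method of \cite{Lac,Ler,LO}.

\begin{proposition}\label{prop:sparse}
Suppose that $\|S\|\le C$, and that $S$ and $S^*$ are as in the lemma. Then $S$ satisfies both bounds in \eqref{eq:uniform}.
\end{proposition}

\begin{proof}
Let $h\in L^2(\mu)$ be supported in $Q\in\D$ with integral zero. Duality and \eqref{eq:oscS} for $S^*$ give $\int_{Q^c}|Sh|\,d\mu\le C\|h\|_1$. The weak $(1,1)$ bound follows from the dyadic Calder\'on--Zygmund decomposition.

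Let $f$ be bounded and supported in $Q_0\in\D$, and let $\alpha:=\ave{|f|}_{Q_0}$. Given $\delta\in(0,1)$, the set $E:=\{x\in Q_0:|Sf|+Mf>C_1\alpha\}$ has measure at most $\frac\delta2\mu(Q_0)$ if $C_1$ is large. The maximal cubes $Q\subset Q_0$ with $\mu(Q\cap E)>\delta\mu(Q)$ cover almost all of $E$, and their total measure is at most $\frac12\mu(Q_0)$. By doubling, they satisfy $\mu(Q\cap E)\le\frac12\mu(Q)$ if $\delta$ is small.

For such a cube, $\ave{|f|}_Q\le\inf_QMf\le C_1\alpha$. By the weak-type bound, $|S(f1_Q)|\le C\alpha$ on a subset of $Q\setminus E$ of positive measure. So $|S(f1_{Q^c})|\le C\alpha$ on this subset, and by \eqref{eq:oscS} on all of $Q$. Thus
\[
 1_{Q_0}|Sf|\le C\alpha1_{Q_0}+\sum_Q1_Q|S(f1_Q)|.
\]
Iteration gives $1_{Q_0}|Sf|\le C\sum_{Q\in\mathcal F}\ave{|f|}_Q1_Q$, where the cubes $Q\in\mathcal F\subset\D$ have pairwise disjoint subsets of measure at least $\frac12\mu(Q)$. Such a sparse operator has norm at most $C[w]_{A_2(\D)}$ on $L^2(w\,d\mu)$; see \cite{CMP,Lac}. Finally we let $Q_0$ run through an increasing chain of cubes. The unions of such chains partition $\R^d$, and $S$ acts separately on each of them.
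\end{proof}

\section{The number of dyadic systems}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $L$ be large. As the systems are not adjacent, there is a closed cube $Q$ that lies in no $K\in\bigcup_t\D^t$ with $\ell(K)\le L\ell(Q)$. Choose $j$ with $2^{-j}\le L\ell(Q)<2^{1-j}$. For each $t$, the cube $Q$ meets a hyperplane made of faces of cubes of $\D^t_j$. The cubes
\[
 Q^\pm:=Q\pm2\ell(Q)(1,\dots,1)
\]
lie on opposite sides of each of these hyperplanes. So any $K\in\D^t$ that meets both has $\ell(K)>L\ell(Q)$, and there are at most $2^d$ such cubes of each size.

Let $f:=|Q|^{-1/2}1_{Q^-}$ and $g:=|Q|^{-1/2}1_{Q^+}$. The Riesz kernel has a fixed sign on $Q^+\times Q^-$, so $|\pair{Tf}g|=c_d>0$ by scaling. On the other hand, $\|P_K^{(k)}f\|_2^2$ and $\|P_K^{(k)}g\|_2^2$ are at most $2^{kd}|Q|/|K|$. A dyadic operator $S=\sum_KA_K$ of complexity $k$ therefore satisfies
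\[
 |\pair{Sf}g|\le C2^{kd}L^{-d}\sup_K\|A_K\|.
\]
Since $\|D_Kb\|_\infty\le2^{d/2}\|b\|_{\BMO}$, we likewise have
\[
 |\pair{\Pi_bf}g|+|\pair{\Pi_b^*f}g|\le CL^{-d}\|b\|_{\BMO}.
\]
Letting $L\to\infty$, we conclude that $\|T-X\|\ge c_d$.
\end{proof}

\end{document}
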